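# Aging Continuous Time Random Walks in Frozen Disorder

Claude

*Autonomous unpublished manuscript*

## Abstract

We study aging continuous time random walks (ACTRW) in which every lattice site carries its own frozen waiting time density. Successive waiting times are then correlated, and renewal theory does not apply. The class contains the ordinary ACTRW with completely monotone waiting time density, and Bouchaud's quenched trap model. We derive an exact Montroll–Weiss equation for a single sample. In three or more dimensions we prove that the Green function of Barkai and Cheng is valid in almost every sample. The error is small *relative to the mobile fraction*, uniformly in the age $a$, as the observation time $t$ grows. This includes the strongly aged regime $t\ll a$, where existing scaling limits show only that most particles do not move. We also prove a strong renewal theorem for a single sample, for every exponent $0<\alpha<1$. For the three dimensional trap model we find a transition at $t=a^{3/4}$. For shorter observation times the Barkai–Cheng formula holds in total variation, while for longer times the true Green function is asymptotically singular with respect to it.

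## I. Introduction

Transport in disordered materials is often subdiffusive, with $\langle r^2\rangle\propto t^\alpha$ and $0<\alpha<1$. The standard model is the continuous time random walk with infinite mean waiting time. Such a walk ages: its displacement during a time $t$ depends on the time $a$ for which it has already been running.

Following Monthus and Bouchaud [1], and using the renewal theory of Godrèche and Luck [2], Barkai and Cheng [3] found the Green function of the aged walk. It consists of a peak at the origin and a mobile part, whose weight is of order $(t/a)^{1-\alpha}$ when $t\ll a$. Their theory was developed further in [4,5]. The finest information on the underlying renewal process comes from the strong renewal theorem, whose exact conditions were found by Caravenna and Doney [6]. All of this work assumes independent waiting times.

In a solid the traps are frozen. A particle that returns to a site meets the same trap, and an experiment is done on one sample. Ben Arous and Černý [7] proved that the trap model in dimension $d\ge2$ converges to fractional diffusion in almost every sample (see also [8,9]). Fontes and Mathieu [10] obtained aging functions for general jump laws, in probability over samples. Burov [11] mapped the disorder averaged transient trap model onto a continuous time random walk. Walks with a general random waiting law at each site were introduced in [12]. Černý and Wassmer [13] classified their disorder averaged limits, and left the single sample statement open.

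These results on frozen disorder describe aging at a fixed ratio $t/a$, with an additive error $o(1)$. When $t/a\to0$ the entire mobile part lies within that error. The results also concern only coarse grained displacements. Here we remove both restrictions for the walks defined below. To our knowledge, Results 1–3 are new even for the nearest neighbor trap model.

Sec. II defines the model and Sec. III gives its Montroll–Weiss equation. Sec. IV states and proves the asymptotic results, and Sec. V treats biased transport. The technical estimates are proved in the Appendices.

## II. ACTRW and Frozen Disorder

Let $S_0=0,S_1,\dots$ be a random walk on $\mathbb Z^d$ with jump law $f$. Each site $x$ carries a probability measure $\pi_x$ on $(0,\infty)$. These measures are independent and identically distributed, and a realization of them is a *sample*.

At step $k$ the particle draws a depth $\tau_k$ from $\pi_{S_k}$ and waits an exponential time $W_k$ with mean $\tau_k$. The waiting time density at $x$ is therefore

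$$\psi_x(t)=\int\tau^{-1}e^{-t/\tau}\,\pi_x(d\tau),\tag{1}$$

with Laplace transform $\psi_x(u)$. Put $T_n=\sum_{k<n}W_k$, $n(a)=\max\{n:T_n\le a\}$ and $X(a)=S_{n(a)}$. In the window $(a,a+t]$ the number of jumps and the displacement are

$$N=N(a,t)=n(a+t)-n(a),\qquad R=X(a+t)-X(a).$$

We write $\Pr$ and $\langle\cdot\rangle$ for probability and average in a fixed sample, and $\mathbb E$ for the average over samples. The Green function is $P(r,a,t)=\Pr(R=r)$. The symbol $\asymp$ means equality up to constant factors.

We make three assumptions.

**(A1)** The walk $S$ has probability $\gamma>0$ of never returning to $0$. For some $\mu$, the process $n^{-1/\mu}S_{\lfloor ny\rfloor}$ converges in Skorokhod space to a Lévy process $Y(y)$, with $Y(1)\ne0$ almost surely. Brownian motion, uniform drift and Lévy flights are all allowed.

**(A2)** For an independent copy $S'$ and some $\kappa\in(0,1]$, we have $\sum_{i,j<n}\Pr(S_i=S'_j)\le Cn^{1-\kappa}$.

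**(A3)** For some $A>0$ and $0<\alpha<1$,

$$\Phi(u):=\mathbb E\,\frac{\gamma\,[1-\psi_0(u)]}{1-(1-\gamma)\psi_0(u)}\sim Au^\alpha\qquad(u\to0).\tag{2}$$

Transience and (A2) hold whenever the support of $f$ is not contained in a plane, since then $\sup_x\Pr(S_n=x)=O(n^{-3/2})$ [14].

If $\psi_x=\psi$ is not random, we have the ordinary ACTRW, and (2) is the condition $1-\psi(u)\sim Au^\alpha$ of [3]. The Mittag–Leffler density used there has the form (1). If $\pi_x$ is concentrated at one depth $\tau(x)$, whose law has tail $\sim b^{-\alpha}$, we have the trap model. Then $A=\gamma^{1-\alpha}\pi\alpha/\sin\pi\alpha$.

Since $\gamma\,\mathbb E[1-\psi_0]\le\Phi\le\mathbb E[1-\psi_0]$, Eq. (2) gives, for $b\ge1$,

$$\mathbb E\!\int\min(\tau,b)\,\pi_0(d\tau)\asymp b^{1-\alpha},\qquad \mathbb E\,\pi_0(\tau>b)\asymp b^{-\alpha}.\tag{3}$$

The last lower bound follows by comparing the first relation at $b$ and at a large fixed multiple of $b$.

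## III. Montroll–Weiss Equation for a Single Sample

Let $s$ and $u$ be the Laplace variables of $a$ and $t$. Define

$$h_x=\frac{\psi_x(s)-\psi_x(u)}{u-s},\qquad
\Omega_{n,j}=\prod_{k<n}\psi_{S_k}(s)\;h_{S_n}\prod_{n<k<n+j}\psi_{S_k}(u).\tag{4}$$

Here $h_x$ is the average of $\int_0^We^{-sw-u(W-w)}dw$ over a waiting time $W$ at $x$. This also defines it for $u=s$, and shows that $0\le uh_x\le1-\psi_x(u)$.

Let $D_j=T_{n(a)+j}-a$, so that $N\ge j$ means $D_j\le t$. Split the integral over $a$ into the intervals $[T_n,T_{n+1})$. Given the path $S$, the waiting times are independent. Hence, for bounded functions $\chi_n$ of the path and $j\ge1$,

$$\int_0^\infty e^{-sa}\big\langle\chi_{n(a)}e^{-uD_j}\big\rangle\,da=\sum_{n\ge0}\langle\chi_n\Omega_{n,j}\rangle.\tag{5}$$

In the same way, the double Laplace transform of $\Pr(N=j,R=r)$ is

$$P_j(r,s,u)=\sum_{n\ge0}\Big\langle\Omega_{n,j}\,\frac{1-\psi_{S_{n+j}}(u)}{u}\,;\ S_{n+j}-S_n=r\Big\rangle.\tag{6}$$

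Eq. (6) is exact in every sample. For nonrandom $\psi$ the sums over $n$ and $j$ are geometric in Fourier space, and give the generalized Montroll–Weiss equation of [3].

## IV. Asymptotic Behaviors

### A. Mean Square Displacement

Let $\Lambda(a)=d\langle n(a)\rangle/da$ be the jump rate, that is, the sum of the densities of $T_1,T_2,\dots$.

**Result 1.** *Under (A1)–(A3), in almost every sample,*

$$\Lambda(a)\sim\frac{a^{\alpha-1}}{A\,\Gamma(\alpha)}\qquad(a\to\infty).\tag{7}$$

This is a strong renewal theorem for a process that has no renewals. Some regularity such as (1) is needed: for $\alpha<1/2$, the tail of the waiting time law does not suffice even without disorder [6].

For centered jumps with second moment $m_2$, Wald's identity gives $\langle|R|^2\rangle=m_2\langle N\rangle=m_2\int_a^{a+t}\Lambda$. Therefore

$$\langle|R|^2\rangle\sim\frac{m_2}{A\,\Gamma(1+\alpha)}\big[(a+t)^\alpha-a^\alpha\big]\tag{8}$$

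whenever $a+t\to\infty$. The formula of [3] thus holds in a single sample, even for a window of fixed length.

### B. Green Function

Let $\mathcal N(t)$ be the inverse of the subordinator with Laplace exponent $Au^\alpha$, independent of $Y$. Define the measure

$$P_*(dr,a,t)=\frac{\sin\pi\alpha}{\pi}\int_0^t\frac{a^\alpha\,dt_1}{t_1^\alpha(a+t_1)}\,\Pr\big(Y(\mathcal N(t-t_1))\in dr\big).\tag{9}$$

For Brownian $Y$ this is the nonsingular part of the Green function of [3]. Its total mass, the mobile fraction, satisfies $m(a,t)\asymp[t/(a+t)]^{1-\alpha}$.

**Result 2.** *Under (A1)–(A3), in almost every sample and for every bounded continuous $\varphi$,*

$$\lim_{t\to\infty}\ \sup_{a>0}\ \frac1{m(a,t)}\left|\sum_{r\ne0}\varphi\Big(\frac r{t^{\alpha/\mu}}\Big)P(r,a,t)-\int\varphi\Big(\frac r{t^{\alpha/\mu}}\Big)P_*(dr,a,t)\right|=0.\tag{10}$$

In particular $1-P(0,a,t)\sim m(a,t)$, however fast $a$ grows with $t$. We count a particle as mobile when $R\ne0$, rather than when $N\ge1$, because it can leave a frozen trap and fall straight back.

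### C. Proof of Asymptotic Behavior

Let $\bar a,\bar t\ge1$ be powers of two, and put $p=\bar a^{-\alpha}$ and $q=\bar t^{-\alpha}$. We use three lemmas, proved in Appendices A–C.

The first controls fluctuations between samples. Using intersections of two walks for this purpose is an idea of Bolthausen and Sznitman [15], applied to traps in [8,10].

**Lemma A.** *Let $p\le C_0q$. Let $v_x,w_x,z_x,g_x\in[0,1]$ be fixed functions of $\pi_x$ with*

$$p/C_0\le\mathbb Ev_0\le C_0p,\qquad\mathbb Eg_0\le C_0p,\qquad\mathbb Ew_0,\ \mathbb Ez_0\le C_0q.$$

*Let $\chi_n\in[0,1]$ and $J_n\subset(n,n+C_0/q]$ depend only on the path, and put*

$$Z=\sum_{n\ge0}\Big\langle\chi_n\Big(1+\sum_{k<n}g_{S_k}\Big)\prod_{k<n}(1-v_{S_k})\;z_{S_n}\prod_{k\in J_n}(1-w_{S_k})\Big\rangle.\tag{11}$$

*Then the $n$th term has mean at most $Cq(1+pn)^{-2}$, and $\mathbb E|Z-\mathbb EZ|\le C(q/p)\,p^{\kappa/7}$.*

The numbers $p^{\kappa/7}$ are summable over admissible pairs $(\bar a,\bar t)$. So, for any family of such sums indexed by these pairs, almost surely

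$$Z\le Cq/p,\qquad Z=\mathbb EZ+o(q/p)\quad(\bar a\to\infty).\tag{12}$$

Constants in almost sure bounds may depend on the sample. Only countably many families occur below. For $s\asymp1/\bar a$, $u\asymp1/\bar t$ and $j=O(1/q)$, the sum (5) multiplied by $u$ has the form (11), with $v=1-\psi(s)$, $w=1-\psi(u)$, $z=uh$ and $g=0$.

The second lemma evaluates disorder averages. Write $Y_n(y)=q^{1/\mu}(S_{n+\lfloor y/q\rfloor}-S_n)$.

**Lemma B.** *Let $\bar t\to\infty$ with $\bar t=O(\bar a)$. Let $s\asymp1/\bar a$, $u\asymp1/\bar t$, $u\ne s$, $n\asymp1/p$ and $j\asymp1/q$, and put*

$$\omega_{n,j}=e^{-n\Phi(s)-j\Phi(u)}\,\frac{\Phi(u)-\Phi(s)}{u-s}.$$

*For bounded Lipschitz $\chi$ on Skorokhod space,*

$$\mathbb E\langle\chi(Y_n)\Omega_{n,j}\rangle=\omega_{n,j}\langle\chi(Y)\rangle+o(q/u).\tag{13}$$

*For the simple random walk on $\mathbb Z^3$,*

$$\sum_{r\ne0}\Big|\mathbb E\big\langle\Omega_{n,j}[1-\psi_{S_{n+j}}(u)];S_{n+j}-S_n=r\big\rangle-\omega_{n,j}\Phi(u)\Pr(S_j=r)\Big|=o(q^2/u).\tag{14}$$

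Laplace transforms control only averages over the age. The third lemma gives access to each individual age.

**Lemma C.** *Almost every sample has a constant $C$ with the following property. Let $t\ge1$, and let $F\in[0,1]$ be any function of $D_1$ and of the later waiting times and jumps which vanishes for $D_1>t$. Let $H(a)$ be its average at age $a$. Then for all $a>0$, $\Delta\ge0$ and $b\ge1$,*

$$H(a+\Delta)\ge e^{-\Delta/b}\big[H(a)-Cb^\alpha t^{1-\alpha}/a\big].\tag{15}$$

*The same inequality holds for $H=\Lambda$, with $t=1$.*

Integrating (15) over $\Delta$ gives, for $1\le b\le a$,

$$H(a)\le\frac{Cb^\alpha t^{1-\alpha}}a+\frac{2e}b\int_0^\infty e^{-a'/a}H(a')\,da'.\tag{16}$$

For $F=\mathbf 1\{D_1\le t\}$ and $t\le a$, Eqs. (5) and (12) bound the integral by $Ca^\alpha t^{1-\alpha}$. Taking $b=a$, we obtain

$$\Pr\big(N(a,t)\ge1\big)\le C(t/a)^{1-\alpha}\qquad(a>0,\ t\ge1),\tag{17}$$

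the case $t>a$ being trivial.

**Inversion.** We use a version of the classical Tauberian argument for slowly decreasing functions. Let $H_i(\xi,\zeta)\ge0$ have Laplace transforms that converge, on a dense set, to that of a continuous function $H$. Suppose that on each compact subset of $(0,\infty)^2$, for every $\delta>0$, $\xi'\ge\xi$ and $\zeta'\ge\zeta$,

$$H_i(\xi',\zeta')\ge e^{-(\xi'-\xi)/\delta}H_i(\xi,\zeta)-C\delta^\alpha-C(\zeta'-\zeta)^{1-\alpha}-o(1),\tag{18}$$

with $C$ independent of $\delta$. Then $H_i\to H$ locally uniformly.

Indeed, integrals over squares converge, by the continuity theorem for Laplace transforms. Let $(\xi_i,\zeta_i)\to(\xi,\zeta)$. Average (18) over a small square above and to the right of $(\xi,\zeta)$, let $i\to\infty$, and shrink the square to that point. This gives $\limsup H_i(\xi_i,\zeta_i)\le H(\xi,\zeta)+C\delta^\alpha$. A square below and to the left gives the matching lower bound. Now let $\delta\to0$. The same proof works in one variable.

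**Proof of Result 1.** The transform of $\Lambda$ is $\sum_{n\ge1}\langle\prod_{k<n}\psi_{S_k}(s)\rangle$. Apart from the term $n=0$, this is (11) with $z=q=1$. By (12), Eq. (B1) and dominated convergence, it is asymptotic to $1/(As^\alpha)$ along $s=\sigma/\bar a$, for each rational $\sigma>0$. So the transform of $\bar a^{1-\alpha}\Lambda(\xi\bar a)$ tends to that of $\xi^{\alpha-1}/[A\Gamma(\alpha)]$. Lemma C with $b=\delta\bar a$ gives (18), and (7) follows. ∎

**Proof of Result 2.** Take any sequence $(a,t)$ with $t\to\infty$. After passing to a subsequence, either $a/t\to0$, or $a/\bar a$ and $t/\bar t$ lie in $[1,2)$ and converge, with $\bar t/\bar a\to\theta<\infty$. We treat the second case first.

Define the finite measure

$$Q_{\theta,\xi,\zeta}(dy)=\frac{\sin\pi\alpha}\pi\int_0^\zeta\frac{\xi^\alpha\,d\zeta_1}{\zeta_1^\alpha(\xi+\theta\zeta_1)}\,\Pr\big(\mathcal N(\zeta-\zeta_1)\in dy\big).\tag{19}$$

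It has a density, and it is continuous in total variation in $(\theta,\xi,\zeta)$. In units of length $\bar t^{\alpha/\mu}$, the measure $(\bar a/\bar t)^{1-\alpha}P_*(\cdot,\xi\bar a,\zeta\bar t)$ is exactly the mixture of the laws of $Y(y)$ with weight $Q_{\bar t/\bar a,\xi,\zeta}(dy)$.

*Step 1: many jumps.* Fix a rational $y>0$ and put $j=\lceil y/q\rceil$. Take $\chi$ from a countable convergence determining family of Lipschitz functions with values in $[0,1]$, containing $1$. At age $\xi\bar a$ and observation time $\zeta\bar t$, set

$$H_i(\xi,\zeta)=(\bar a/\bar t)^{1-\alpha}\big\langle\chi(Y_{n(a)});\,N\ge j\big\rangle.$$

By (5), its transform at $(\sigma,\nu)$ is $(p/q)\nu^{-2}u\sum_n\langle\chi(Y_n)\Omega_{n,j}\rangle$, where $s=\sigma/\bar a$ and $u=\nu/\bar t$. Take $\sigma$ and $\nu/\sqrt2$ rational, so that $\nu\ne\theta\sigma$. By (12), (13) and dominated convergence in $n$, the transform tends to

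$$\langle\chi(Y)\rangle\,\frac{\nu^\alpha-(\theta\sigma)^\alpha}{\sigma^\alpha(\nu-\theta\sigma)}\,\frac{e^{-Ay\nu^\alpha}}\nu.$$

The middle factor is the transform of the kernel in (19) [2,3], and the last is that of $\Pr(\mathcal N(\zeta)\ge y)$. Condition (18) follows from Lemma C and monotonicity in $\zeta$. Hence $H_i\to\langle\chi(Y)\rangle\,Q_{\theta,\xi,\zeta}([y,\infty))$ locally uniformly.

Thus the joint law of $(qN,Y_{n(a)})$, multiplied by $(\bar a/\bar t)^{1-\alpha}$ and restricted to $qN\ge y$, converges weakly to the product of $Q$ on $[y,\infty)$ and the law of $Y$. Now $q^{1/\mu}R=Y_{n(a)}(qN)$. At any fixed positive time, $Y$ is almost surely continuous and nonzero. By continuous mapping, the walks with $N\ge j$ reproduce the part of $P_*$ that comes from $[y,\infty)$.

*Step 2: few jumps.* We must show that

$$\lim_{y\to0}\ \limsup\ (a/t)^{1-\alpha}\Pr(R\ne0,\,N<j)=0.\tag{20}$$

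Let $J_n=\{k:n<k<n+j,\ S_k\ne S_n\}$. On the event in (20), the wait in progress at time $a+t$ has its index in $J_{n(a)}$. If that wait is at most $\epsilon t$, then $N(a+t,\epsilon t)\ge1$. By (17) this has probability at most $C(\epsilon t/a)^{1-\alpha}$.

Otherwise $D_1\le t$ and $\sum_{k\in J_{n(a)}}W_k>\epsilon t$. With $u=1/(2\bar t)$, the indicator $F$ of this event obeys

$$F\le C_\epsilon\,e^{-uD_1}\Big[1-\exp\Big(-u\sum_{k\in J_{n(a)}}W_k\Big)\Big].$$

Its transform in the age, at $s=1/(2\bar a)$, is therefore at most $C_\epsilon/u$ times a difference of two sums (11), one with $J_n$ empty.

Use $1-\prod(1-w)\le\sum w$. The sites in $J_n$ differ from $S_n$, so the factors $z$ and $w$ are independent. As in Appendix A, the difference has mean at most $\sum_nCq\cdot jq\,(1+pn)^{-2}\le Cyq/p$. Eqs. (12) and (16), with $b=\delta a$, then bound the upper limit in (20) by

$$C\epsilon^{1-\alpha}+C\delta^\alpha+C_\epsilon\,y/\delta.$$

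Let $y\to0$, and then $\epsilon,\delta\to0$.

*Step 3: $a/t\to0$.* Apply the case just proved to the window $(\epsilon t,a+t]$. By Result 1, $\langle n(\epsilon t)\rangle\le C(\epsilon t)^\alpha$. By (A1), the omitted displacement $X(\epsilon t)-X(a)$ is therefore negligible on the scale $t^{\alpha/\mu}$, as $t\to\infty$ and then $\epsilon\to0$. Also $P_*(\cdot,\epsilon,1)$ tends weakly to the law of $Y(\mathcal N(1))$ as $\epsilon\to0$. Hence $R/t^{\alpha/\mu}$ and the rescaled $P_*$ both converge to this law, which has no atom at $0$. ∎

### D. Behavior on the Lattice Scale

We now ask whether (9) gives the probabilities of individual displacements. Consider the simple random walk on $\mathbb Z^3$. Let $P_*(r,a,t)$ be the mass that (9) gives to the unit cube centered at $r$, and put

$$\mathcal D(a,t)=\frac1{m(a,t)}\sum_{r\ne0}\big|P(r,a,t)-P_*(r,a,t)\big|.$$

By Result 2 the largest possible limit is $2$, which means that the two measures become mutually singular.

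**Result 3.** *For almost every sample and every $0<\epsilon<1/3$, as $t\to\infty$:*

*(i) Under (A3), $\mathcal D(a,t)\to0$ uniformly in $a\ge t^{4/3+\epsilon}$.*

*(ii) In the trap model with depths $\tau(x)\ge1$, $\mathcal D(a,t)\to2$ uniformly in $a\le t^{4/3-\epsilon}$.*

A counting argument explains why the exponent does not depend on $\alpha$. For $a\ge t$, a mobile particle goes from one trap of depth of order $t$ to another. There are about $a^{3\alpha/2}t^{-\alpha}$ starting traps, each with about $t^{\alpha/2}$ targets. These pairs can cover the $t^{3\alpha/2}$ possible displacements only if $a$ exceeds $t^{4/3}$.

**Proof of (i).** Here $\theta=0$. It suffices to compare the masses of an arbitrary sequence of sets $B\subset\mathbb Z^3\setminus\{0\}$, which may depend on the sample. By Steps 1 and 2, we may restrict to $|r|\le Lq^{-1/2}$ and $y_1\le qN<y_2$, with $L,y_1,y_2$ fixed positive rationals. Put

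$$H_i(\xi,\zeta)=(\bar a/\bar t)^{1-\alpha}\Pr(R\in B,\ y_1\le qN<y_2).$$

Its transform is $(p/q)\nu^{-2}\sum_{r\in B}Z_r$, where $Z_r=u^2\sum_{y_1\le qj<y_2}P_j(r,s,u)$. Appendix D shows that for every $\ell\ge1$,

$$\mathbb E\sum_{0<|r|\le Lq^{-1/2}}|Z_r-\mathbb EZ_r|\le C\,\frac qp\Big[\frac1\ell+\ell^{3/2}\Big(p^{1/4}+\frac{p^{3/4}}q\Big)\Big].\tag{21}$$

For $a\ge t^{4/3+\epsilon}$, the ratio $p^{3/4}/q$ is bounded by a constant times a positive power of $p$. Taking $\ell$ to be a small negative power of $p$ makes the bracket summable over the pairs $(\bar a,\bar t)$. Almost surely we may therefore replace $Z_r$ by $\mathbb EZ_r$, for all $B$ at once.

Rescale the union of the unit cubes centered in $B$ by $q^{1/2}$. Along a subsequence its indicator converges weak-$*$ in $L^\infty$ to a function $\beta$. Sum (14) over $n$ and $j$ and use the local central limit theorem; the sum over $j$ removes the parity constraint. The transform tends to

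$$\sigma^{-\alpha}\nu^{\alpha-1}\int_{y_1}^{y_2}A\nu^{\alpha-1}e^{-Ay\nu^\alpha}\langle\beta(Y(y))\rangle\,dy.$$

This is the transform of $\int_{y_1}^{y_2}\langle\beta(Y(y))\rangle\,Q_{0,\xi,\zeta}(dy)$, which is also the limit of the corresponding mass under $P_*$.

Condition (18) holds in $\xi$ by Lemma C. It holds in $\zeta$ by (17), because the event changes only if a jump occurs between the two end times. Inversion completes the proof. ∎

**Proof of (ii).** Take $\bar t\le t<2\bar t$ and $\bar a\le\max(a,1)<2\bar a$. Put $\lambda=\bar t^{\alpha\epsilon/8}$ and $b=\min(\bar a,\bar t)$. Let $B$ be the set of $r$ with $0<|r|\le\lambda\bar t^{\alpha/2}$ for which some site $x$ satisfies

$$|x|\le\lambda\bar a^{\alpha/2},\qquad\tau(x)\ge b/\lambda,\qquad\tau(x+r)\ge\bar t/\lambda.$$

Counting pairs of sites gives

$$\bar t^{-3\alpha/2}\,\mathbb E|B|\le C\lambda^8\,\bar a^{3\alpha/2}b^{-\alpha}\bar t^{-\alpha}\le C\,\bar t^{-\alpha\epsilon/2}.$$

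This is summable over the pairs $(\bar a,\bar t)$, so $|B|=o(t^{3\alpha/2})$ almost surely. The rescaled densities of $P_*/m$ depend continuously on $t/a\in[0,\infty]$ in $L^1$, so they are uniformly integrable. Thus $P_*$ gives mass $o(m)$ to the cubes of $B$.

On the other hand, $R\notin B\cup\{0\}$ requires one of four events. Each has probability $o(m)$.

1. $|R|>\lambda\bar t^{\alpha/2}$. This is covered by Result 2.
2. $\tau(X(a+t))<\bar t/\lambda$. A jump then follows within time $\bar t/\lambda$ with probability at least $1-1/e$. By (17) the event has probability $O(\lambda^{\alpha-1}m)$.
3. $\tau(X(a))<b/\lambda$. This is impossible if $b/\lambda\le1$. Otherwise it is bounded in the same way.
4. $|X(a)|>\lambda\bar a^{\alpha/2}$. With $n=\lceil\lambda\bar a^\alpha\rceil$, this requires $T_n\le2\bar a$ or $\max_{k\le n}|S_k|>\lambda\bar a^{\alpha/2}$. The first event has mean probability at most $e^2\,\mathbb E\langle e^{-T_n/\bar a}\rangle$, which by (A4) is $O(\lambda^{-k})$ for every $k$. The second has probability at most $Ce^{-c\lambda}$. Since $m\ge ct^{-1/3}$, the Borel–Cantelli lemma applies.

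So the mobile part of $P$ has mass $m(1+o(1))$ on $B$, and $\mathcal D\to2$. ∎

## V. Biased ACTRW and Scher–Montroll Transport

Suppose that a field acts from the start, and the jumps have mean $m_1\ne0$. Wald's identity gives $\langle R\rangle=m_1\langle N\rangle$. By Result 1, the current in an unbounded medium is

$$\frac{d\langle R\rangle}{dt}=m_1\Lambda(a+t)\sim\frac{m_1(a+t)^{\alpha-1}}{A\,\Gamma(\alpha)}.$$

For $t\gg a$ this is the Scher–Montroll law $t^{\alpha-1}$. For $t\ll a$ it is the plateau $a^{\alpha-1}$ predicted in [3]. Both hold for the instantaneous current in a single sample. The amplitude $A$ depends on the field through $\gamma$, as in [11].

A biased walk in one dimension violates (A2). That assumption enters only the fluctuation bound of Lemma A. Results 1 and 2 therefore still hold for such walks, with the same proofs, for the averages $\mathbb E\Lambda$ and $\mathbb EP$.

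## VI. Summary

The aging Green function of Barkai and Cheng requires neither independent waiting times nor an average over samples. It describes the mobile particles of almost every sample, with vanishing relative error, at all ages. In the three dimensional trap model it is accurate in total variation for $t\le a^{3/4-\epsilon}$, and only after coarse graining for $t\ge a^{3/4+\epsilon}$.

We have not treated recurrent walks, waiting time densities outside the class (1), or the crossover near $t=a^{3/4}$.

## Appendix A: Proof of Lemma A

**Mean.** Let $\rho_n$ be the number of distinct sites among $S_0,\dots,S_{n-1}$. Let $U_k$ be the number of visits to $S_k$ from step $k$ on, which is a geometric variable. By Cauchy–Schwarz, $n^2\le2\rho_n\sum_{k<n}U_k$. So all moments of $n/\rho_n$ are bounded, and for every $k$ and $c>0$,

$$\langle e^{-cp\rho_n}\rangle\le C_{k,c}(1+pn)^{-k}.\tag{A4}$$

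Fix the path and expand the sum over $g$ in the $n$th term of (11). Keep one factor $1-v$ for each visited site other than the sites carrying $g$ and $z$. The disorder average is then at most $Cq(1+pn+i_n)e^{-p\rho_n/C_0}$, where $i_n$ counts the earlier visits to $S_n$. By time reversal, $i_n$ is dominated by a geometric variable. Cauchy–Schwarz and (A4) give the bound $Cq(1+pn)^{-2}$.

**Fluctuations.** We may assume that $p$ is small. Put $\ell=p^{-\kappa/7}$, $M=\lceil\ell/p\rceil$ and $M'=M+\lceil C_0/q\rceil\le CM$. The terms with $n\ge M$ have total mean at most $Cq/(p\ell)$.

Call a path good if it visits no site more than $\ell$ times before step $M'$. Bad paths have probability at most $M'(1-\gamma)^{\ell-1}$, and on any path the truncated sum is at most $M(1+M)$. Their contribution is smaller than any power of $p$. Let $Z^\circ$ be what remains.

We use the Efron–Stein inequality [16]: the variance of a function of independent variables is at most half the sum of the mean squared changes caused by resampling one variable.

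Resample $\pi_x$, and let a star denote the sum of the old and new values at $x$. On a good path that visits $x$ exactly $L_x$ times before $M'$, the truncated sum changes by at most

$$\Sigma\,\Big[L_xz^*+L_x(v^*+g^*)V+w^*\!\!\sum_{k<M':\,S_k=x}\!\!V_k\Big].$$

Here

$$\Sigma=1+\ell+\sum_{k<M}g_{S_k},\qquad V=\sum_{n<M}z_{S_n},\qquad V_k=\sum_{k-C_0/q\le n<k}z_{S_n},$$

with visits to $x$ omitted from all three sums. The first term covers $S_n=x$. The second covers changes in the factors before step $n$, and the third covers changes after it.

Given the path, the starred variables are independent of $\Sigma$, $V$ and $V_k$. A sum of independent variables in $[0,\ell]$ has $L^4$ norm at most $C$ times the sum of its mean and $\ell$. Hence $\|\Sigma\|_4,\|V_k\|_4\le C\ell$ and $\|V\|_4\le C\ell q/p$.

Also $\|v^*+g^*\|_2\le Cp^{1/2}$, and $\|z^*\|_2,\|w^*\|_2\le Cq^{1/2}\le Cqp^{-1/2}$. So the change has $L^2$ norm at most $CL_x\ell^2qp^{-1/2}$. Minkowski's inequality over paths and assumption (A2) give

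$$\operatorname{Var}Z^\circ\le C\ell^4\frac{q^2}p\sum_x\langle L_x\rangle^2\le C\ell^4\frac{q^2}pM^{1-\kappa}\le C\Big(\frac qp\Big)^2\ell^5p^\kappa=C\Big(\frac q{p\ell}\Big)^2.\qquad∎$$

## Appendix B: Proof of Lemma B

Given the path, the disorder average factorizes over sites. Let $i_x$ count the visits to $x$ at steps $k<n$, and $l_x$ those at steps $n<k<n+j$. A site $x\ne S_n$ contributes $1-\varepsilon_x$, where

$$\varepsilon_x=\mathbb E\big[1-\psi_0(s)^{i_x}\psi_0(u)^{l_x}\big]\le C(p\,i_x+q\,l_x).$$

Thus $\sum_x\varepsilon_x$ is bounded. Since the numbers of visits have geometric tails, $\max_x\varepsilon_x\to0$ in probability.

Put $\Phi_i(s)=\mathbb E[1-\psi_0(s)^i]\le Cip$. Then

$$|\varepsilon_x-\Phi_{i_x}(s)-\Phi_{l_x}(u)|\le Cp\,i_x\mathbf 1\{l_x\ge1\}.$$

The sum of these errors has mean at most $Cp\sum_{k\le n}\Pr(S\text{ visits }0\text{ after step }k)$. By transience this tends to $0$.

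Pitt's theorem [17] states that, for a transient walk, the number of sites visited exactly $i$ times in $n$ steps, divided by $n$, converges almost surely to $c_i=\gamma^2(1-\gamma)^{i-1}$. Since $\sum ic_i=1$, Scheffé's lemma gives convergence in $\ell^1$ with weight $i$. Summing a geometric series gives $\sum_ic_i\Phi_i=\Phi$. Therefore, in probability,

$$\prod_x(1-\varepsilon_x)=e^{-n\Phi(s)-j\Phi(u)}+o(1).\tag{B1}$$

This remains true if one or two sites are omitted. It also holds with $j=0$, when there is no second segment.

The site $S_n$ contributes $\mathbb E[\psi_0(s)^ih_0\psi_0(u)^l]=O(q/u)$, where $i=i_{S_n}$ and $l=l_{S_n}$. The counts $i$ and $l$ are independent, and each tends to the law $\gamma(1-\gamma)^k$, $k\ge0$.

The count $i$ is independent of $Y_n$. Up to an arbitrarily small probability, $l$ is determined by a fixed number of jumps, and these do not affect the limit of $Y_n$. So $i$, $l$ and $Y_n$ are asymptotically independent. Averaging over the two geometric laws gives

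$$\mathbb E\,\frac{\gamma^2h_0}{[1-(1-\gamma)\psi_0(s)][1-(1-\gamma)\psi_0(u)]}=\frac{\Phi(u)-\Phi(s)}{u-s},$$

which proves (13).

In (14) the sites $S_n$ and $S_{n+j}$ are distinct, so the weight of each path is $O(q^2/u)$. With probability tending to $1$, the site $S_{n+j}$ was not visited before step $n$. It then contributes $\mathbb E[\psi_0(u)^{l'}(1-\psi_0(u))]$, where $l'=l_{S_{n+j}}$. The count $l'$ has the same geometric limit, over which this factor averages to $\Phi(u)$.

Up to a small probability, $l$ and $l'$ are determined by the first $K$ and last $K$ jumps of the segment, with $K$ fixed. By the local central limit theorem, conditioning on these jumps changes the law of $S_{n+j}-S_n$ by $o(1)$ in total variation. This proves (14). ∎

## Appendix C: Proof of Lemma C

Condition on the whole sequence $(S_k,\tau_k)$, and let $f_n$ be the conditional density of $T_{n+1}$. The event $n(a)=n$ has conditional probability $\tau_nf_n(a)$. On this event $D_1$ is exponential with mean $\tau_n$, and independent of the later waits. Hence

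$$H(a)=\sum_n\langle c_nf_n(a)\rangle,\qquad0\le c_n\le\min(\tau_n,t),$$

where $c_n$ does not depend on $a$. For $H=\Lambda$ we have $c_n=1$.

As in proofs of the strong renewal theorem [6], we split according to a maximum. Let $\tau_n^*=\max_{k\le n}\tau_k$. Since $f_n$ is a convolution with the exponential density of mean $\tau_n^*$,

$$f_n(a+\Delta)\ge e^{-\Delta/\tau_n^*}f_n(a).\tag{C1}$$

The terms with $\tau_n^*>b$ therefore satisfy (15) with no error. It remains to show that the other terms sum to at most $Cb^\alpha t^{1-\alpha}/a$.

Integrate (C1) over $\Delta$ and apply Markov's inequality to $T_{n+1}$. This gives

$$a\,f_n(a)\le\frac1{\tau_n^*}\sum_{k\le n}\tau_k.\tag{C2}$$

The terms with $\tau_n^*\le1$ contribute to $aH(a)$ at most $\sum_n(n+1)\Pr(\tau_n^*\le1)$. By (A4) this has finite disorder average, so it is almost surely finite.

Now take $b'/2<\tau_n^*\le b'$, with $b'=2,4,8,\dots$. Let $t'$ be the smallest power of two that is at least $\min(t,b')$. By (C2), the contribution to $aH(a)$ is at most

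$$2\sum_n\Big\langle\Big(1+\sum_{k<n}\frac{\tau_k}{b'}\Big)\min(\tau_n,t');\ \tau_k\le b'\text{ for all }k<n\Big\rangle\le4t'Z.$$

Here $Z$ is (11) with $\chi_n=1$, $J_n$ empty, and

$$v_x=\tfrac12\pi_x(\tau>b'),\qquad g_x=\int_{\tau\le b'}\frac\tau{b'}\,d\pi_x,\qquad z_x=\int\min\Big(\frac\tau{t'},1\Big)\,d\pi_x.$$

The factor $\frac12$ ensures that $1-v_x\ge\frac12$, so the missing factor at step $k$ can be restored at the cost of a factor $2$. For $\Lambda$, take $t'=z_x=1$.

By (3), Lemma A applies with $p=b'^{-\alpha}$ and $q=t'^{-\alpha}$. By (12), the contribution is at most $Cb'^\alpha t^{1-\alpha}$, for all $b'$ and $t$ simultaneously. Summing over $b'<2b$ proves the claim. ∎

## Appendix D: Proof of Eq. (21)

Put $M=\lceil\ell/p\rceil$. As in Appendix A, the term $(n,j)$ of $\sum_{r\ne0}Z_r$ has mean at most $Cq^2(1+pn)^{-2}$. This justifies summing (14) over $n$. It also shows that the terms with $n\ge M$ have total mean at most $Cq/(p\ell)$. Let $Z_r^\circ$ be the sum over $n<M$.

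Fix $r\ne0$. Sums over $j$ below run over $y_1\le qj<y_2$. Define

$$\eta_x=z_xw_{x+r},\qquad G(x)=\sum_{n<M}\Pr(S_n=x),\qquad K(x)=\sum_j\sum_{0<i<j}\Pr(S_i=x)\Pr(S_{j-i}=r-x).$$

The bound $\Pr(S_j=x)\le Cj^{-3/2}$ gives

$$\sum_j\Pr(S_j=r)\le Cq^{1/2},\qquad\|G\|_1=M,\qquad\|G\|_2^2\le CM^{1/2},\qquad\|K\|_1\le Cq^{-1/2}.$$

In $K$, one of the two legs has length at least $j/2$. Summing over its length gives $O(q^{1/2})$, and summing over the other gives at most $1/\gamma$. Hence $\|K\|_\infty\le Cq^{1/2}$ and $\|K\|_2^2\le C$.

Resampling site $x$ changes $Z_r^\circ$ by at most

$$Cq^{1/2}\big[G(x)\eta_x^*+G(x-r)\eta_{x-r}^*\big]+Cq^{1/2}v^*G(x)\sum_{x'}G(x'-x)\eta_{x'}+w^*\sum_{x'}G(x')K(x-x')\eta_{x'}.$$

The sums exclude $x'=x$ and $x'=x-r$, so they are independent of $v^*$ and $w^*$. The three terms arise when $x$ is an end point of the displacement, is visited before step $n$, or is visited between steps $n$ and $n+j$.

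The first two moments of $\eta_x$ are $O(q^2)$, and $\eta_x$ is independent of $\eta_{x'}$ unless $x'\in\{x,x\pm r\}$. For nonnegative coefficients $c$, therefore,

$$\mathbb E\Big(\sum_xc_x\eta_x\Big)^2\le C\big(q^4\|c\|_1^2+q^2\|c\|_2^2\big).$$

The Efron–Stein inequality and $\|G*K\|_2\le\|G\|_2\|K\|_1$ now give

$$\operatorname{Var}Z_r^\circ\le C\|G\|_2^2\Big[q^3+pq\big(q^4M^2+q^2\|G\|_2^2\big)+q\big(q^4\|K\|_1^2+q^2\|K\|_2^2\big)\Big]\le C\ell^3\big(q^3p^{-1/2}+q^5p^{-3/2}\big).$$

Taking the square root and summing over the $O(q^{-3/2})$ values of $r$ proves (21). ∎
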